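\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{Linear Time Gossiping in Directed Multi-Hop Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the gossiping problem every node of a radio network must learn the input of every other node. We give a randomized algorithm for unknown, strongly connected directed networks without collision detection. On a network with $n$ nodes and diameter $D$ it finishes, with high probability, in
$O(\min\{n+D\log^9 n,\; n\log n\})$
rounds. Gossiping needs $\Omega(n)$ rounds even on a star, so this is optimal for every $2\le D\le n/\log^9 n$. As is standard for this problem, a packet may combine any number of inputs.

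\smallskip

The best previous bound for general networks was the $O(n\log^2 n)$ of Czumaj and Rytter from 2003. We improve it by electing a leader and letting the leader map the network. Random nodes search for the part that is already mapped, and the time they spend is charged to the nodes that earlier searches added to the map.

\smallskip

Some restriction on the diameter is necessary for linear time. When nodes draw their own identifiers, as they do in our algorithm, we prove that $\Omega(n\log^* n)$ rounds are needed on a network of diameter $\Theta(n)$.
\end{abstract}

\section{Introduction}

This paper shows that the nodes of an unknown directed radio network can exchange all their inputs in linear time, unless the diameter is within a polylogarithmic factor of $n$.

A standard plan for communication in a radio network is to elect a leader, gather the data there, and broadcast it back. Ghaffari and Haeupler~\cite{GH} studied leader election because it is the first step of this plan, and they gave the first $O(n)$-round election algorithm for undirected networks without collision detection. Broadcast also takes $O(n)$ rounds, even in directed networks~\cite{CR,KP}. The complete task is called \emph{gossiping}. It subsumes election, gathering, broadcast and the computation of any function of the inputs, so one would like to know whether it too takes linear time.

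The difficult case is that of directed networks. A transmitting node cannot tell who hears it or whom it jams, and an acknowledgment may have to cross the whole network. In particular, a broadcast tree cannot be used in reverse for gathering. Chrobak, G\k{a}sieniec and Rytter~\cite{CGR04} gave a randomized gossiping algorithm with time $O(n\log^4 n)$. Liu and Prabhakaran~\cite{LP} reduced this to $O(n\log^3 n)$, and Czumaj and Rytter~\cite{CR} to $O(n\log^2 n)$. To our knowledge the last bound has not been improved since 2003.

Its two logarithms have separate causes. The number of copies of each input has to double $\log n$ times, and every doubling pays a further factor of $\log n$ so that no input is left behind. We remove both factors when $D\le n/\log^9 n$, and one of them for all $D$. Our algorithm still has logarithmically many stages, but the main cost of a stage is proportional to the number of nodes that the leader discovered in the stage before. These costs sum to $O(n)$.

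The leader has to give feedback between stages, which is slow when $D$ is nearly $n$. Our lower bound shows that this delay does rule out linear time. We do not determine the exact complexity for $D>n/\log^9 n$.

\section{Related Work}

\noindent\textbf{Broadcast and Leader Election:} The graph-based radio model is due to Chlamtac and Kutten~\cite{CK}. Bar-Yehuda, Goldreich and Itai introduced the Decay protocol for broadcast~\cite{BGI1} and reduced leader election to $O(\log n)$ broadcasts~\cite{BGI2}. Czumaj and Rytter~\cite{CR} and Kowalski and Pelc~\cite{KP} broadcast in $O(D\log\frac nD+\log^2 n)$ rounds. Ghaffari and Haeupler~\cite{GH} came close to this time for election in undirected networks. Czumaj and Davies gave further election algorithms, for directed networks in~\cite{CD19} and for undirected networks in~\cite{CD21}.

\medskip
\noindent\textbf{Gossiping:} The randomized algorithms~\cite{CGR04,LP,CR} are built from time-limited broadcasts started at random nodes, and we use this tool as well. Deterministic algorithms for directed networks include those of~\cite{CGR02} and~\cite{GRX}, with times $\tilde O(n^{3/2})$ and $\tilde O(n^{4/3})$; see~\cite{WC} for recent work on sparse networks. Deterministically, even one broadcast needs $\Omega(n\log D)$ rounds~\cite{CMS}. All of these gossiping algorithms combine inputs into large packets. Linear time is impossible otherwise: with one input per packet, $\Omega(n\log n)$ rounds are needed even in known undirected networks~\cite{GP}.

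\medskip
\noindent\textbf{Techniques:} The layers in Lemma~\ref{lem:wave} follow the analysis in~\cite{CR}. The ranked tree in Lemma~\ref{lem:collect} is a directed version of the gathering trees of G\k{a}sieniec, Peleg and Xin~\cite{GPX}. Trading the number of active nodes against their search radius is how~\cite{GH} reaches linear time. Our main sampling argument adapts the deferred-decision proof of Karger, Klein and Tarjan~\cite{KKT}. The tower recurrence in our lower bound resembles the one for parallel load balancing~\cite{LW}.

\section{Preliminaries}

\subsection{Network Model}

The network is a strongly connected directed graph $G=(V,E)$ on $n$ nodes. All nodes start together and act in synchronous rounds, in each of which a node transmits or listens. A listener receives a packet if exactly one of its in-neighbors transmits. Otherwise it receives nothing, and it cannot tell a collision from silence. Packet size is unrestricted.

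The nodes know $n$ and an upper bound $D\le n$ on the diameter. They run the same program with private randomness. Each draws an $O(\log n)$-bit ID, and we assume that the IDs are distinct.

We write $L=\lceil\log_2 n\rceil$ and assume that $n$ is large. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, where any constant $c$ can be reached by adjusting the other constants. We use polynomially many such events and take the union bound without comment.

\subsection{The Gossiping Problem}

Each node starts with a \emph{rumor}, an opaque token that can be copied into packets. At the end every node must hold all $n$ rumors. The center of a bidirectional star has to hear each leaf in a separate round, which gives a lower bound of $n-1$ rounds for every $D\ge2$.

\subsection{Message Dissemination: Waves}

We use the following property of Decay~\cite{BGI1}. If a set of nodes runs Decay for $O(L^2)$ rounds while all others listen, then w.h.p.\ every listener with an in-neighbor in the set receives a packet.

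For longer distances we use \emph{waves}. For $a=0,\dots,L$, let $\delta_a$ be the power of two in $[2(a+1)^2,4(a+1)^2)$. Since $\sum_a 1/\delta_a<1$, Kraft's inequality gives pairwise disjoint arithmetic progressions of rounds with differences $\delta_0,\dots,\delta_L$.

A wave has a set $W$ of \emph{relays}, some of which are \emph{starters}. A node is \emph{informed} if it is a starter or has received a packet of the wave, and it keeps the first packet it gets. In a round of the $a$-th progression, each informed relay transmits independently with probability $2^{-a}$. There are no other transmissions.

\begin{lemma}\label{lem:wave}
There is a constant $\gamma$ with the following property. Let $v_0,\dots,v_h$ be a path such that $v_0$ is a starter and $v_0,\dots,v_{h-1}\in W$. Let $u$ be the number of relays with an edge to at least one of $v_1,\dots,v_h$. Then w.h.p.\ $v_h$ is informed within
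$\gamma\,(\min\{u,\sqrt{hn},\,hL^3\}+L^3)$ rounds.
\end{lemma}

\begin{proof}
Put each of the $u$ relays in the layer $\Lambda_j$, where $j$ is the largest index such that it has an edge to $v_j$. Consider a moment at which $v_h$ is uninformed, and let $j$ be the last layer with an informed node. Then $v_j$ is uninformed, since for $j<h$ it belongs to a later layer. All informed relays with an edge to $v_j$ lie in $\Lambda_j$. Let $m\ge1$ be their number, put $a=\lceil\log_2 m\rceil$, and call $(j,a)$ the state.

The state never decreases lexicographically. In state $(j,a)$, a round of the $a$-th progression informs $v_j$ with probability $m2^{-a}(1-2^{-a})^{m-1}\ge 1/6$, and this ends the state. The total time is therefore dominated by $\sum\delta_aX_{j,a}$, where the $X_{j,a}$ are independent geometric variables of mean $6$. The sum is over nonempty layers $\Lambda_j$ and over $a\le\lceil\log_2|\Lambda_j|\rceil$.

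For $\theta$ a small multiple of $1/L^2$ we have $\mathbb E\,e^{\theta\delta_aX_{j,a}}\le e^{12\theta\delta_a}$. By Markov's inequality, the time is w.h.p.\ at most
\[
12\sum\delta_a+O(L^3)=O\Big(\sum_{j:\Lambda_j\ne\emptyset}\log^3(2|\Lambda_j|)+L^3\Big).
\]
The last sum has at most $h$ terms, so it is $O(hL^3)$. Each term is also $O(\sqrt{|\Lambda_j|})$, and $\sum_j\sqrt{|\Lambda_j|}\le\min\{u,\sqrt{hn}\}$.
\end{proof}

With $W=V$, a wave from any nonempty set of starters informs the whole network w.h.p.\ in
\[
T=O(\min\{n,\,DL^3\})
\]
rounds. We call this a \emph{broadcast}.

\subsection{Leader Election and Neighbor Discovery}

One broadcast tells all nodes whether any node has a given property. A binary search over the IDs therefore elects a leader from any set of candidates, or finds that the set is empty, in $O(TL)$ rounds~\cite{BGI2}.

An \emph{exchange} is a procedure in which every node delivers a packet to all its out-neighbors. If all nodes transmit with probability $1/n$, an exchange takes $O(nL)$ rounds w.h.p. Elections let us do better.

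\begin{lemma}\label{lem:exchange}
After a preparation of $O(n+TL^2)$ rounds, an exchange takes $O(n)$ rounds, w.h.p.
\end{lemma}

\begin{proof}
We maintain a public list of \emph{named} nodes, initially empty, and a number $d$, initially $n$, such that every node has at most $d$ unnamed in-neighbors. While $d\ge n/L$ we repeat the following step. For $8\lceil d\rceil$ rounds, each unnamed node transmits its ID with probability $1/d$. We then hold an election among the nodes that heard at least $d/4$ distinct IDs. If there is a winner, it broadcasts those IDs and their owners become named. If there is none, we halve $d$.

Consider a node with more than $d/2$ unnamed in-neighbors. Until it has heard $d/4$ of them, each round brings it a new ID with probability at least $\frac14(1-1/d)^d\ge\frac1{16}$. By a Chernoff bound it becomes a candidate w.h.p., so halving preserves the invariant.

The values of $d$ sum to at most $4n$ over the steps with a winner and to at most $2n$ over the other steps. As $d\ge n/L$, there are $O(L)$ steps. This gives the preparation time.

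In an exchange, the named nodes first transmit one at a time. The unnamed nodes then transmit with probability $L/n$ for $O(n)$ rounds. In each of these rounds, a given edge out of an unnamed node succeeds with probability at least $L/(4n)$.
\end{proof}

\section{Our Results and Their Overview}

\begin{theorem}\label{thm:main}
In unknown directed radio networks without collision detection, there is a randomized distributed algorithm that solves gossiping w.h.p.\ in
\[
O\big(\min\{\,n+D\log^9 n,\;\; n\log n\,\}\big)\quad\text{rounds.}
\]
\end{theorem}

The algorithm begins with an exchange, so each node can attach its list of in-neighbors to its rumor.

\begin{corollary}
For $2\le D\le n/\log^9 n$, the randomized time complexity of gossiping is $\Theta(n)$. Within this time all nodes can also learn the entire topology.
\end{corollary}

\begin{theorem}\label{thm:lower}
For every large $n$ there is an $n$-node network of diameter $\Theta(n)$ on which every gossiping algorithm needs $\Omega(n\log^* n)$ rounds with probability $1-o(1)$.
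\end{theorem}

\subsection{The Gossiping Template}

The leader maintains a \emph{core}, a set of nodes from which it knows a route to itself. In each stage, random nodes become \emph{scouts}, about twice as many as in the stage before. A scout sends out a wave. When the wave reaches the core, the leader learns the path it took and adds this path to the core, together with all in-neighbors of the path.

\begin{algorithm}[h]
\caption{Gossiping}
\begin{algorithmic}[1]
\State Elect a leader, and run an exchange so that every node learns its in-neighbors
\For{$i=0,1,\dots$, until there are about $n^{3/4}$ scouts}
  \State Sample $\Theta(2^i\log n)$ scouts
  \State Let them search for the core, with increasing time limits
  \State Add the paths found, and their in-neighbors, to the core
\EndFor
\State Move all rumors into the core, gather them at the leader, and broadcast them
\end{algorithmic}
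\end{algorithm}

\subsection{Obtaining Linear Time}

Three observations give the time bound.

First, a wave is delayed along a path only by in-neighbors of that path. Core nodes do not relay, so the in-neighbors that matter are ones the leader would gain by adding the path. We call their number, for the best path from a node, the \emph{cost} of that node.

Second, scouts are random. If many nodes still have high cost after a stage, then many scouts of that stage had high cost when their paths were added, and the core grew accordingly. The total cost of the next, twice larger, sample is thus bounded by a constant times this growth, up to a small error.

Third, the leader announces after each time limit which scouts may stop. Each scout then uses time proportional to its own cost, even though costs vary widely and no scout knows its own.

\section{The Gossiping Algorithm}

Throughout this section a leader has been elected and every node knows its in-neighbors.

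\subsection{The Core}

The leader maintains a set $Q$ that contains it, such that every node of $Q$ has a path to the leader inside $Q$. It knows the in-neighbors of every node of $Q$. The \emph{core} $K$ consists of $Q$ and all these in-neighbors. Initially $Q$ contains only the leader. The leader broadcasts its knowledge initially and after every change.

The \emph{level} of a core node is its distance to the leader along edges that end in $Q$. The \emph{depth} of the core is the largest level.

\begin{definition}
A \emph{path to $K$} is a path $v_0,\dots,v_h$ whose only node in $K$ is $v_h$. Its weight is the number of nodes outside $K$ with an edge to at least one of $v_1,\dots,v_h$. The least weight of a path from $v$ to $K$ is denoted $\cost_K(v)$.
\end{definition}

Core nodes have cost $0$. Costs do not increase when the core grows, because a path can be cut at its first node in the larger core.

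In a \emph{collection} there are $q$ numbered items. Each core node holds at most one \emph{report} per item, and the reports for an item have distinct $O(L)$-bit keys. For every item that has a report, the leader must learn the one with the least key. It then broadcasts the results.

\begin{lemma}\label{lem:collect}
If the core has depth $O(LT)$, a collection takes $O(\min\{n,\,L^4(T+q)\})$ rounds w.h.p.
\end{lemma}

\begin{proof}
For the first bound, the core nodes transmit all they know, one at a time, in order of decreasing level.

For the second bound, all nodes compute the same ranked tree on $K$, working upwards from the deepest level. A node without children has rank $1$. Any other node has the largest rank among its children, plus one if at least two children have that rank. Ranks are at most $L+1$.

The nodes of level $\ell$ and rank $\rho$ get their parents as follows. While some node of $Q$ at level $\ell-1$ has at least two unassigned in-neighbors among them, it adopts all those in-neighbors, which are called \emph{slow}. The remaining ones are \emph{fast}, and each takes any out-neighbor in $Q$ at level $\ell-1$ as its parent.

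A parent has at most one fast in-neighbor of level $\ell$ and rank $\rho$. Hence these fast nodes can all reach their parents in a single round. The parent of a slow node has larger rank, so a tree path to the leader contains at most $L$ slow nodes.

Now suppose that some core nodes hold a token for an item, and that all tokens for an item are equal. A \emph{pass} repeats the following two steps $L+1$ times.
\begin{enumerate}
\item For each level in decreasing order and for each rank, the corresponding fast nodes transmit all their tokens.
\item For each item in turn, the core nodes that hold its token run Decay for $O(L^2)$ rounds.
\end{enumerate}
A repetition moves every token up the tree past a maximal run of fast nodes and then past one slow node. So a pass delivers every token to the leader, in $O(L^3(T+q))$ rounds.

With $O(L)$ passes, each followed by a broadcast, the leader performs a binary search for the least key of all items simultaneously. One more pass delivers the corresponding reports.
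\end{proof}

\subsection{Implementing a Stage}

Let $y=cL$ for a large integer constant $c$. In stage $i=0,1,\dots,I$, each node becomes a scout independently with probability
\[
p_i=k_i/n,\qquad\text{where } k_i=8y\,2^i .
\]
Here $I\le L$ is the first index with $k_I\ge n^{3/4}$. Let $K_i$ be the core at the start of stage $i$. It changes only at the end of the stage.

\paragraph{The wave of a scout:} Every node $v$ draws a fresh random string $\omega_v$ that specifies the wave coins of every possible ID in each of polynomially many rounds. The wave of $v\notin K_i$ has relay set $V\setminus K_i$. Its packet contains $\omega_v$, and the relays take their coins from that string. Each node that the packet visits, beginning with $v$, appends its ID and its list of in-neighbors.

A core node turns the first packet it receives into a report. The key is the round of reception followed by the node's ID. A scout in $K_i$ does not transmit and simply creates a report about itself with round $0$.

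Suppose that the wave of $v$ runs alone. Let $t(v)$ be the round of the report with the least key, and let $P(v)$ be the path to $K_i$ recorded in that report. Both are determined by $K_i$ and $\omega_v$, whichever other nodes are scouts.

\paragraph{Time limits:} The algorithm has an integer parameter $R$ with $2\le R\le L$. Let $J$ be the least integer with $R^J\ge L^6$. Put
\[
d_i=\min\{D,\lceil n/2^{i-1}\rceil\},\qquad
M_i=\Big\lceil\gamma\big(\min\{\sqrt{d_in},\,d_iL^3\}+L^3\big)\Big\rceil,
\]
where we take $\gamma$ to be an integer. Then
\begin{equation}\label{eq:M}
M_i=O\big(\min\{n2^{-i/2},\; n2^{-i}L^3,\; T\}\big).
\end{equation}
For $j=0,\dots,2J$ put
\[
b_j=R^j\big\lceil n/(2^iL^2)\big\rceil,\qquad \tau_j=\min\{M_i,\,2\gamma b_j\}.
\]
For large $n$ we have $b_0\ge L^3$, and $\tau_j=M_i$ for all $j\ge J$.

\paragraph{Trials:} A stage consists of trials $j=0,\dots,2J$. All scouts are initially \emph{active}. Trial $j$ uses two public integers $A_j$ and $s_j$, defined below, and has two parts.
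\begin{enumerate}
\item There are $q_j=\lceil 3A_j(2+\max\{0,\ln(A_j/s_j)\})\rceil$ \emph{shared} slots of $\tau_j$ rounds each. In each slot, each active scout starts its wave independently with probability $1/A_j$. A collection follows, with one item per slot.
\item Every scout whose report was collected gets a \emph{private} slot of $\tau_j$ rounds and runs its wave again. Another collection follows. The scouts reported this time are \emph{finished} and stop being active.
\end{enumerate}
Waves start afresh in each slot, and a scout uses the same string throughout the stage. Waves in a shared slot may disturb each other. The private slots ensure that the path the leader records for a finished scout $v$ is exactly $P(v)$. An active scout with $t(v)\le\tau_j$ finishes whenever it is the only starter of some shared slot.

\paragraph{Updating the core:} After the last trial, the leader goes through the finished scouts in order of ID and adds the nodes of each $P(v)$ to $Q$. The \emph{gain} of $v$ is the number of nodes that enter the core at this step. If $K$ is the core just before the step, then
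\begin{equation}\label{eq:gain}
\text{gain of }v\;\ge\;\cost_K(v).
\end{equation}
Indeed, cut $P(v)$ at its first node in $K$. Every node counted in the weight of this path to $K$ enters the core.

Let $G_i(b)$ be the number of finished scouts of stage $i$ with gain greater than $b$, and let $G_{-1}(b)=0$. A stage increases the depth by at most $M_i+1=O(T)$, so Lemma~\ref{lem:collect} always applies.

\paragraph{Allocating slots:} The leader cannot count the active scouts, so it predicts their number from the gains of the previous stage. For a large integer constant $\beta$, let
\[
E_j=\beta\big(G_{i-1}(b_j)+(i+1)y\big)\ \text{ for } j<J,\qquad E_j=0\ \text{ for } j\ge J.
\]
Set $A_0=2k_i$ and, for $j<2J$,
\[
s_j=\lceil A_j/R^2\rceil+y,\qquad A_{j+1}=\min\{2k_i,\;E_j+s_j\}.
\]
For the last trial set $s_{2J}=y$. The term $E_j$ accounts for scouts that need more time, and $s_j$ for scouts that are never alone in a slot.

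\subsection{Correctness Analysis}

\begin{lemma}\label{lem:stage}
W.h.p.\ the following hold in every stage $i$.
\begin{enumerate}
\item[(a)] At most $A_j$ scouts are active at the start of trial $j$, and fewer than $y$ are active at the end of the stage.
\item[(b)] Every node has a path to $K_{i+1}$ with at most $\lceil n/2^i\rceil$ edges, and every node outside $K_{i+1}$ has out-degree less than $\lceil n/2^i\rceil$.
\item[(c)] For every integer $b\ge 1$,
\[
p_i\cdot\big|\{v:\cost_{K_{i+1}}(v)>b\}\big|=O\big(G_i(b)+(i+1)y\big),
\]
where the implied constant is absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$. Fix the history before stage $i$. Every node is within distance $d_i$ of $K_i$, by (b) for the previous stage or trivially if $i=0$. Apply Lemma~\ref{lem:wave} to a shortest path and to a path of least weight. W.h.p.\ over the strings $\omega_v$,
\begin{equation}\label{eq:t}
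t(v)\le\min\{M_i,\;\gamma(\cost_{K_i}(v)+L^3)\}\qquad\text{for all } v.
\end{equation}
Fix strings with this property. All paths $P(v)$ are now fixed, while the choice of scouts is still random.

\medskip\noindent\emph{Part (a).} By a Chernoff bound there are at most $2k_i=A_0$ scouts. We claim that at most $E_j$ scouts have $t(v)>\tau_j$. For $j\ge J$ there are none, by~\eqref{eq:t}. For $j<J$, such a scout has $\cost_{K_i}(v)>b_j$, by~\eqref{eq:t} and $b_j\ge L^3$. If $i\ge1$, then $p_i=2p_{i-1}$, so by (c) for stage $i-1$ the expected number of scouts with this cost is $O(G_{i-1}(b_j)+iy)$. A Chernoff bound proves the claim when $\beta$ is large enough. If $i=0$, there are only $16y$ scouts or fewer, and $\beta\ge16$ suffices.

Now suppose that at most $A=A_j$ scouts are active in trial $j$, and let $s=s_j$. We show that fewer than $s$ of them are never alone in a shared slot. This is trivial if $s>A$, so let $s\le A$. A given scout is alone in a given slot with probability at least $1/(3A)$, and these events are disjoint for different scouts. The probability that some $s$ scouts are never alone is therefore at most
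\[
\binom As\exp\Big(-\frac{s\,q_j}{3A}\Big)\le\Big(\frac{eA}{s}\Big)^s e^{-2s}\Big(\frac sA\Big)^s=e^{-s}\le e^{-y}.
\]
Hence fewer than $E_j+s_j$ scouts remain active after trial $j$. This proves (a), since $E_{2J}+s_{2J}=y$.

\medskip\noindent\emph{Part (b).} A fixed set of at least $\lceil n/2^i\rceil$ nodes contains at least $8y$ scouts in expectation, and so more than $y$ scouts w.h.p. By (a), one of them finishes and joins $Q$. For each node $v$, apply this to the $\lceil n/2^i\rceil$ nodes at the least distance from $v$. Apply it also to the set of out-neighbors of $v$, if that set is large enough.

\medskip\noindent\emph{Part (c).} The set of unfinished scouts depends on the entire sample, so we treat all possibilities for it. Fix $b$ and a set $S\subseteq\{1,\dots,2k_i\}$ with $|S|\le y$. Consider the following process, which starts from the core $K_i$ and visits all nodes in order of ID.

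On reaching $v$, call $v$ \emph{expensive} if its cost with respect to the current core exceeds $b$. Only then reveal whether $v$ is a scout. If it is the $r$-th scout and $r\notin S$, add $P(v)$ to $Q$.

Let $N$ be the number of expensive nodes and $N'$ the number of expensive scouts. Whether a node is expensive is decided before its coin is revealed. For a Bernoulli variable $X$ of mean $p_i$ we have $\mathbb E\,e^{p_i/2-X}\le1$. It follows that $\mathbb E\,e^{p_iN/2-N'}\le1$, and so
\[
p_iN\le 2(N'+x)\quad\text{except with probability } e^{-x}.
\]
There are at most $(2ek_i/y)^y$ choices of $S$, and only $b\le n$ matters. Take $x=y\ln(2ek_i/y)+y=O((i+1)y)$. Then the inequality holds for all $S$ and $b$ simultaneously, except with probability $ne^{-y}$.

By (a), one choice of $S$ lists exactly the positions of the unfinished scouts. For this choice the process is the leader's update and ends with the core $K_{i+1}$. By~\eqref{eq:gain}, every expensive finished scout has gain greater than $b$, so $N'\le G_i(b)+y$. Since costs never increase, every node with $\cost_{K_{i+1}}(v)>b$ was expensive. This proves (c).
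\end{proof}

\subsection{Time Complexity Analysis}

\begin{lemma}\label{lem:time}
The slots of all stages have total length
\[
O\Big(nR\log R+JL\sum_{i=0}^{I}(i+1)^2M_i\Big).
\]
\end{lemma}

\begin{proof}
Fix a stage $i$. Let $g$ be the total gain of stage $i-1$, with $g=0$ if $i=0$. The numbers $b_j$ below a given gain sum to at most twice that gain, so
\[
\sum_j G_{i-1}(b_j)\,b_j\le 2g.
\]
Let $Z=\sum_{j=0}^{2J}A_j\tau_j$. Since $\tau_{j+1}\le R\tau_j$, the definition of $A_{j+1}$ gives
\[
A_{j+1}\tau_{j+1}\le (E_j+y+1)\,\tau_{j+1}+A_j\tau_j/R .
\]
Sum this over $j<2J$, and use $R\ge2$, $A_0\tau_0=O(n/L)$ and $\tau_{j+1}\le\min\{2\gamma Rb_j,M_i\}$. We obtain
\[
Z\le 2A_0\tau_0+2\sum_{j<2J}(E_j+y+1)\,\tau_{j+1}
=O\big(n/L+Rg+J(i+1)LM_i\big).
\]
For $j<2J$ we have $A_j/s_j\le\min\{R^2,16\cdot2^i\}$. Trial $j$ therefore has $O(A_j\min\{\log R,\,i+1\})$ shared slots, and at most as many private ones. The slots of these trials have total length
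\begin{equation}\label{eq:stage}
O\big((n/L+Rg)\log R+J(i+1)^2LM_i\big).
\end{equation}

The last trial has $O((i+1)A_{2J})$ slots. Since $E_j=0$ for $j\ge J$, we have $A_{2J}\le 2k_i/L^{12}+O(y)$. By~\eqref{eq:M}, $k_iM_i=O(nL^4)$. So these slots have total length $O(n/L+(i+1)LM_i)$, which is within~\eqref{eq:stage}.

Finally, sum~\eqref{eq:stage} over the $O(L)$ stages. The gains add up to at most $n$, because a node enters the core only once.
\end{proof}

\subsection{Gathering the Rumors}

\begin{lemma}\label{lem:finish}
After stage $I$, gossiping can be completed w.h.p.\ with one exchange and $O(n)$ further rounds.
\end{lemma}

\begin{proof}
Let $K=K_{I+1}$ and $h=\lceil n/2^I\rceil=O(n^{1/4}L)$. By Lemma~\ref{lem:stage}(b), every node has a path to $K$ with at most $h$ edges, and at most $nh$ edges start outside $K$.

Let $\Delta=\lceil n^{5/8}\rceil$. Call a node \emph{heavy} if it has more than $\Delta$ in-neighbors outside $K$. Each node knows whether it is heavy, and there are at most $A=\lceil nh/\Delta\rceil=O(n^{5/8}L)$ heavy nodes. We proceed in four steps.
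\begin{enumerate}
\item For $O(h\Delta L)$ rounds, each node outside $K$ transmits all its rumors with probability $1/\Delta$. An edge from such a node to a non-heavy node succeeds in each round with probability at least $1/(4\Delta)$. So w.h.p.\ every rumor advances along a shortest path to $K$ until it arrives or the next node is heavy.
\item We run an exchange of all rumors held. Every rumor is now at a core node or a heavy node.
\item There are $O(AL)$ slots of $O(hL^3)$ rounds each. In each slot, each heavy node outside $K$ starts, with probability $1/A$, a wave that carries all its rumors and has relay set $V\setminus K$. W.h.p.\ each of these nodes is alone in some slot, and then its wave reaches $K$ by Lemma~\ref{lem:wave}.
\item The core nodes transmit all their rumors one at a time, in order of decreasing level. The leader broadcasts the result.
\end{enumerate}
Steps 1 and 3 take $n^{7/8}L^{O(1)}$ rounds, and Step 4 takes $O(n)$ rounds.
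\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness follows from Lemmas~\ref{lem:stage} and~\ref{lem:finish}. Besides the slots and the rounds of Lemma~\ref{lem:finish}, the algorithm uses one election, two exchanges, and $O(LJ)$ collections and broadcasts. Each collection has $O(n^{3/4}L)$ items. The nodes use whichever of the following two settings gives the smaller bound.

\emph{First setting.} Take $R=2$, so that $J=O(\log L)$, and use the exchange of Lemma~\ref{lem:exchange}. The election and the exchanges take $O(n+TL^2)$ rounds. By Lemma~\ref{lem:time} and $M_i=O(T)$, the slots take $O(n+JL^4T)$ rounds. By Lemma~\ref{lem:collect}, the collections and broadcasts take $O(JL^5(T+n^{3/4}L))$ rounds. Since $T=O(DL^3)$, the total is $O(n+DL^9)$.

\emph{Second setting.} Take $R=\lceil\sqrt L\,\rceil$, so that $J=O(1)$, and use the simple $O(nL)$-round exchange. The election takes $O(nL)$ rounds. Each of the $O(L)$ collections and broadcasts takes $O(n)$ rounds. By~\eqref{eq:M},
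\[
\sum_i(i+1)^2M_i=O\Big(n\sum_i(i+1)^22^{-i/2}\Big)=O(n),
\]
so the slots take $O(nL)$ rounds by Lemma~\ref{lem:time}. The total is $O(nL)$.
\end{proof}

\section{A Lower Bound for Networks with Large Diameter}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor(n-1)/2\rfloor$. The network has $m$ \emph{leaves}, each with an edge to a \emph{hub}. A directed path leads from the hub through all remaining nodes, of which there are at least $m$. The last node of this path has an edge to every leaf. For gossiping to finish, the hub must receive a packet from every leaf.

Fix the randomness of all nodes other than the leaves, and divide time into \emph{epochs} of $m$ rounds. What the last path node transmits during an epoch is determined by what the hub received before that epoch. Given those receptions, the set of rounds of the epoch in which a leaf transmits is a function of the leaf's own random string. This function is the same for all leaves. Call its value the leaf's \emph{pattern}.

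We reveal the strings of the leaves gradually and call the unrevealed leaves \emph{live}. At the start of each epoch the following will hold:
\begin{itemize}
\item the hub has heard no live leaf, and its receptions so far are determined by the revealed information;
\item given that information, the strings of the live leaves are independent and identically distributed.
\end{itemize}

\emph{Filtering.} Suppose that $u$ leaves are live, and let $a=m/u$. For a set $Y$ of rounds of the current epoch, let $f(Y)$ be the probability that the pattern of a live leaf is contained in $Y$.

Reveal $\lceil u/2\rceil$ live leaves, and let $Y$ be the union of their patterns. A fixed set with $f$-value below $16^{-a}$ equals this union with probability at most $16^{-au/2}=4^{-m}$. There are $2^m$ sets, so $f(Y)\ge16^{-a}$ except with probability $2^{-m}$.

Next reveal every remaining leaf whose pattern is not contained in $Y$. The survivors are again independent and identically distributed. If $2^{7a}\le\sqrt m$, their expected number is at least $(u/3)16^{-a}\ge\sqrt m$. Except with probability $e^{-\sqrt m/8}$, at least half of this expectation survive. The new value of $a$ is then at most $6a\,16^a\le2^{7a}$.

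\emph{An epoch.} We filter twice, obtaining sets $Y_1\supseteq Y_2$. In every round of $Y_2$, a leaf revealed in the first filtering and a leaf revealed in the second both transmit. The leaves that are still live transmit only in rounds of $Y_2$. So they are not heard and have no effect on what the hub receives. This restores both properties for the next epoch.

Initially $a=1$. The sequence $a_0=1$, $a_{r+1}=2^{7a_r}$ stays below $\sqrt m$ for $\Omega(\log^* m)$ steps. With probability $1-o(1)$, some leaf is therefore still live after $\Omega(\log^* m)$ epochs, that is, after $\Omega(n\log^* n)$ rounds.
\end{proof}

The proof uses that the leaves are initially indistinguishable. It does not apply if the nodes come labeled $1,\dots,n$, whereas Theorem~\ref{thm:main} holds with or without such labels.

\section{Conclusion}

We showed that gossiping in unknown directed radio networks takes $\Theta(n)$ rounds for all $2\le D\le n/\log^9 n$, and $O(n\log n)$ rounds in general. We did not try to optimize the exponent $9$.

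The main open question concerns $D=\Theta(n)$, where our bounds are $\Omega(n\log^* n)$ and $O(n\log n)$. In this range each round of feedback from the leader may cost $\Theta(n)$ time, and our algorithm uses $\Theta(\log n)$ of them. A substantially faster algorithm of this kind would have to enlarge the sample much more between two such rounds, perhaps by running many waves at once.

\end{document}
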